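\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{Im}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{\|#1\|_{\mathscr{T}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\title{A short proof of the bulk-interface correspondence\\ for nonconserved spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qiu and Zhang showed that, at an interface between two insulators which need not
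conserve spin, the spin-drift and spin-torque conductances add up to the jump of
the bulk spin conductance. We give a short, self-contained proof of this
bulk-interface correspondence, with one normalization constant corrected. All the
conductances are read off from one scalar matrix indexed by strips parallel to the
interface. Its row sums give the torque, its column sums give the drift, and the
first moments of its two Toeplitz limits give the bulk conductances. The theorem
follows by telescoping along the diagonals. The proof does not use the Fermi
projection, and it needs periodicity only across the interface.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

When two insulators with different Hall conductances are joined, their interface
carries a current determined by the difference. This is the bulk-interface
correspondence (BIC). For charge transport on a lattice it has been proved by
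$K$-theory \cite{KRS} and by functional calculus \cite{EG,EGS,DZ}. For
time-reversal symmetric systems there is a version for the $\mathbb{Z}_2$ index
\cite{ASV,GP}. In all these results the bulk quantity is quantized.

Spin transport is different, because the Hamiltonian usually does not commute with
the spin. The spin current then has to be defined with care \cite{SZXN}, and its
response to an electric field need not be quantized \cite{FM}. Marcelli, Panati and
Tauber \cite{MPT} defined a Kubo-like spin conductance by a principal-value trace,
which converges because the spin-torque response of a periodic insulator vanishes
on average. Building on this, Qiu and Zhang \cite[Theorem 1.11]{QZ} established a
BIC for nonconserved spin:
\[
\text{interface drift}+\text{interface torque}
=\text{right bulk conductance}-\text{left bulk conductance}.
\]

Theirs is the only earlier proof that we know. It first shows that certain
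resolvent integrals are off-diagonal with respect to the Fermi projection. This is
used to reduce the bulk torque to a double commutator, whose trace over a strip
vanishes by \cite{MPT}. The convergence of the bulk and torque conductances is then
proved separately, and the identity is obtained from a three-region decomposition
with two successive limits.

In this paper we replace these steps by one observation. Cut the plane into strips
parallel to the interface, and let $M_e(m,n)$ be the trace over strip $m$ of the
correlation operator of \cite{QZ}, formed with the spin of strip $n$ alone. Then
\[
\text{torque}=\sum_m\sum_n M_e(m,n),\qquad
\text{drift}=-\sum_n\sum_m M_e(m,n).
\]
The two orders of summation give different results. Far from the interface,
$M_e(m,n)$ approaches Toeplitz matrices $\mu_\pm(n-m)$. On the diagonal $n-m=d$,
changing the order shifts the summation window by $d$ places, which produces
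$d\,(\mu_+(d)-\mu_-(d))$. Finally, $\sum_d d\,\mu_\pm(d)$ is the bulk conductance.
The vanishing of the bulk torque comes for free: the bulk drift is zero because of
the gap, and a Toeplitz matrix has equal row and column sums.

Several ingredients are borrowed. The definitions and the theorem are those of
\cite{QZ}. Discarding a commutator with a switch function because its diagonal
vanishes, and moving a resolvent around the trace to produce $\rho'(\cH)$, are
devices of Elgart, Graf and Schenker \cite[Section 2]{EGS}, used also in
\cite[Section 7]{QZ}. Comparing row and column sums of an almost diagonal matrix is
the idea behind Kitaev's flow \cite[Appendix C]{Kitaev}. The first-moment formula
is in the spirit of St\v{r}eda-type formulas \cite{MM,CMT}. The estimates of
Section 2 are standard, and we include their proofs. Our contribution is the
reduction of the whole theorem to the matrix $M_e$.

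\subsection{Setting and main results}

We consider sets $\cD\subset\mathbb{R}^2$ with a bounded number of points in each
unit square. The state space is $\ell^2(\cD)\otimes\mathbb{C}^2$ and the spin is
$S=\mathrm{Id}\otimes\frac12\sigma_z$. An operator $A$ is \emph{tight-binding}
if its $2\times2$ blocks obey $|A(x,y)|\le Ce^{-\lambda|x-y|}$ for some
$C,\lambda>0$, where $|x|=|x_1|+|x_2|$.

\begin{assumption}\label{ass}
The Hamiltonians $\cH_+,\cH_-,\cH_e$ are self-adjoint tight-binding operators on
such sets $\cD_+,\cD_-,\cD_e$, and the following hold.
\begin{itemize}
\item[i)] $\cD_\pm$ and $\cH_\pm$ are invariant under translation by
$(a_1^\pm,0)$, where $a_1^\pm\in\mathbb{N}$.
\item[ii)] An open interval $\Delta$ is disjoint from
$K:=\Spec(\cH_+)\cup\Spec(\cH_-)$.
\item[iii)] For some $L>0$, the sets $\cD_e$ and $\cD_\pm$ agree in
$\{\pm x_1>L\}$, and
\[
\cH_e=\one_{\{x_1>L\}}\cH_+\one_{\{x_1>L\}}
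+\one_{\{x_1<-L\}}\cH_-\one_{\{x_1<-L\}}+\cH_\delta ,
\]
where $\cH_\delta$ is tight-binding and
$|\cH_\delta(x,y)|\le Ce^{-\lambda(|x_1|+|y_1|)}$.
\end{itemize}
\end{assumption}

We use one rate $\lambda$ in all these bounds. A \emph{switch function} $\Lambda_j$
is a function of $x_j$ with values in $[0,1]$, equal to $0$ near $-\infty$ and to
$1$ near $+\infty$. A \emph{density function} is a real
$\rho\in C_c^\infty(\mathbb{R})$ such that
\begin{equation}\label{eq:rho}
\rho=1\text{ on the part of $K$ below }\Delta,\qquad
\rho=0\text{ on the part above }\Delta,\qquad \rho'=0\text{ on }K .
\end{equation}
Given a width $a\in\mathbb{N}$, let $\chi_n$ be the indicator of the strip
$\{na\le x_1<(n+1)a\}$. If every $\chi_mA$ is trace-class, the
\emph{principal-value trace} of $A$ is
\[
\Tr^{pv}_a(A):=\lim_{N\to\infty}\sum_{m=-N}^{N-1}\Tr(\chi_mA),
\]
provided that the limit exists. For $*\in\{+,-,e\}$ put $R_*=(\cH_*-z)^{-1}$ and
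$J_*=[\cH_*,\Lambda_2]$. For a bounded operator $Q$, the correlation operator is
\begin{equation}\label{eq:Sigma}
\Sigma_*^{\Lambda_2,Q}:=\int_{\mathbb{C}}\frac{\partial\tilde\rho}{\partial\bar z}
\Big(R_*J_*R_*[\cH_*,Q]R_*-R_*[\cH_*,Q]R_*J_*R_*\Big)\,dm(z).
\end{equation}
Here $\tilde\rho$ is an almost-analytic extension of $\rho$ (Section 2.2), and
\begin{equation}\label{eq:dm}
dm(z):=dz\wedge d\bar z=-2i\,d^2z,
\end{equation}
with $d^2z$ the Lebesgue measure. Section 1.3 explains this normalization.

\begin{definition}[Conductances, after \cite{QZ}]\label{def}
Let $k\in\mathbb{N}$ and $a_1^{com}=\operatorname{lcm}(a_1^+,a_1^-)$. The bulk,
spin-torque and spin-drift conductances are
\begin{gather*}
\sigma_\pm^{\Lambda_2}:=\frac1{2\pi}\Tr^{pv}_{ka_1^\pm}
\big(\Sigma_\pm^{\Lambda_2,\Lambda_1S}\big),\qquad
\sigma_e^{torque,\Lambda_2,\rho}:=\frac1{2\pi}\Tr^{pv}_{a_1^{com}}
\big(\Sigma_e^{\Lambda_2,S}\big),\\
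\sigma_e^{drift,\Lambda_2,\rho}:=-i\Tr\big(\{J_e,S\}\rho'(\cH_e)\big),
\end{gather*}
where $\{A,B\}=AB+BA$.
\end{definition}

\begin{proposition}\label{prop:bulk}
The limit defining $\sigma_\pm^{\Lambda_2}$ exists. Its value does not depend on
$\Lambda_1$, $k$ or $\rho$.
\end{proposition}

This is proved in Section 4. The main result is proved in Section 5.

\begin{theorem}\label{thm}
Under Assumption \ref{ass}, let $\Lambda_2$ be any switch function and $\rho$ any
density function. Then $\{J_e,S\}\rho'(\cH_e)$ is trace-class, the limit defining
the spin-torque conductance exists, and
\begin{equation}\label{eq:bic}
\sigma_e^{drift,\Lambda_2,\rho}+\sigma_e^{torque,\Lambda_2,\rho}
=\sigma_+^{\Lambda_2}-\sigma_-^{\Lambda_2}.
\end{equation}
\end{theorem}

\subsection{Further discussions}

\paragraph{The hypotheses.}
Assumption \ref{ass} contains the setting of \cite{QZ}, where $\cD_\pm$ are
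rectangular lattices and $\cH_\pm$ are periodic in both directions. It also allows
honeycomb lattices with integer periods along $x_1$, an extension left open in
\cite[Section 1.3]{QZ}. Three points are tacit or misprinted in \cite{QZ}. The
bound on the density of sites is needed for Lemma 2.4 there. The strips must be
half-open in order to cover the lattice. The left half of $\cH_e$ is built from
$\cH_-$.

\paragraph{The normalization.}
In \cite{QZ}, $dm$ is described as the Lebesgue measure. With that reading,
\eqref{eq:bic} is off by a constant, and the correct identity has
$\frac i2\sigma_e^{drift,\Lambda_2,\rho}$ as its first term. This is just
Theorem \ref{thm} divided by $-2i$. The discrepancy comes from the constant in the
Helffer--Sj\"ostrand formula used there, and from a sign and a factor $2$ in the
last step of that proof. We have chosen \eqref{eq:dm} so that all the other
constants in Definition \ref{def} and \eqref{eq:bic} stay as in \cite{QZ}.

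No other multiple of $d^2z$ works, because the drift can be nonzero. For an
example, take $\cD_*=\mathbb{Z}^2$, $\cH_\pm=3\sigma_z$ and $\Delta=(-1,1)$. Let
$\cH_e=3\sigma_z$ off the column $x_1=0$. On that column let $\cH_e$ be the
decoupled chain
\[
\sin p\;\sigma_z+(1+\cos p)\,\sigma_x ,
\]
where $e^{ip}$ stands for the shift $|j\rangle\mapsto|j+1\rangle$. Its bands are
$\pm\epsilon(p)$ with $\epsilon(p)=\sqrt{2+2\cos p}$. For
$\Lambda_2=\one_{\{x_2\ge1\}}$ we have
$-i\{J_e,S\}=-i[\sin p,\Lambda_2]
=\frac12(|1\rangle\langle0|+|0\rangle\langle1|)$. Let $\rho$ decrease from $1$ to
$0$ inside $\Delta$ and be constant on $[-3,-1]$ and on $[1,\infty)$. Then
\[
\sigma_e^{drift,\Lambda_2,\rho}=\frac1{2\pi}\int_0^{2\pi}\cos p\,
\big(\rho'(\epsilon(p))+\rho'(-\epsilon(p))\big)\,dp>0,
\]
since $\cos p<-\frac12$ whenever $\epsilon(p)<1$.

\subsection{Notations}

We write $\|\cdot\|$ for the operator norm, $\tn{\cdot}$ for the trace norm,
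$\jp n=1+|n|$ and $\eta=|\im z|$. Throughout, $0<\eta\le1$. The constants $C,c>0$
do not depend on $z$ or on the strip indices. The subscript $*$ is dropped in
statements that hold for all three Hamiltonians. In Sections 2 and 3 the width $a$
is arbitrary.

\section{Preliminaries}

\subsection{Estimates on strips}

We first put the three Hamiltonians on the same set
$\cD=\cD_+\cup\cD_-\cup\cD_e$. Fix $E\in K$ and extend each $\cH_*$ by
$E\cdot\mathrm{Id}$ on the sites it lacks. These sites are decoupled and $J_*$
vanishes on them, so the operators in Definition \ref{def} are only extended by
zero. The spectra of $\cH_\pm$ remain in $K$, and hence $\rho'(\cH_\pm)=0$.

The difference $V_\pm=\cH_e-\cH_\pm$ satisfies
\begin{equation}\label{eq:V}
|V_\pm(x,y)|\le Ce^{-\frac\lambda2(|x-y|+|y_1|)}\qquad\text{for }\pm y_1\ge0 .
\end{equation}
Indeed, if $\pm x_1>L$ and $\pm y_1>L$, then $V_\pm(x,y)=\cH_\delta(x,y)$ and we
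take the geometric mean of the two bounds on $\cH_\delta$. Otherwise
$|y_1|\le|x-y|+L$ and the tight-binding bound suffices.

We use two elementary facts. First, $\tn A\le2\sum_{x,y}|A(x,y)|$. Second,
$|A(x,y)|\le e^{-c|x-y|}$ implies $\|A\|\le C$, by Schur's test and the bound on
the density of sites.

\begin{lemma}\label{lem:est}
For all $m,n\in\mathbb{Z}$:
\begin{itemize}
\item[(a)] $\tn{J\chi_n}\le C$, and $\tn{(J_e-J_\pm)\chi_n}\to0$ as
$n\to\pm\infty$;
\item[(b)] $\|\chi_mR\chi_n\|\le C\eta^{-4}\jp{m-n}^{-3}$;
\item[(c)] $\|(R_e-R_\pm)\chi_n\|\le C\eta^{-5}\jp n^{-2}$ if $\pm n\ge0$.
\end{itemize}
By taking adjoints, (a) and (c) also hold with $\chi_n$ on the left.
\end{lemma}

\begin{proof}
(a) We have $J(x,y)=\cH(x,y)(\Lambda_2(y)-\Lambda_2(x))$, which vanishes unless
$|y_2|\le|x-y|+C$. Hence $|J(x,y)|\le Ce^{-c(|x-y|+|y_2|)}$. Sum over all $x$ and
over $y$ in the $n$-th strip. For $J_e-J_\pm=[V_\pm,\Lambda_2]$, the same argument
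and \eqref{eq:V} give an extra factor $e^{-c|n|}$.

(b) This is a polynomial form of the Combes--Thomas estimate \cite{CT}. Let
$U_t=\sum_ne^{int}\chi_n$ and $\cH(t)=U_t\cH U_t^*$. For $x$ in strip $m$ and $y$
in strip $n$, the kernel of $\cH(t)$ is $e^{i(m-n)t}\cH(x,y)$, and
$|m-n|\le1+|x-y|$. By Schur's test, $\cH(t)$ is norm-smooth with bounded
derivatives. The operator $R(t)=U_tRU_t^*=(\cH(t)-z)^{-1}$ obeys
$R'(t)=-R(t)\cH'(t)R(t)$, so $\|R'''(0)\|\le C\eta^{-4}$. It remains to note that
$\chi_mR'''(0)\chi_n=-i(m-n)^3\chi_mR\chi_n$ and $\|R\|\le\eta^{-1}$.

(c) Let $\theta$ be the sum of the $\chi_l$ with $|l-n|<|n|/2$. By \eqref{eq:V},
$\|V_\pm\theta\|\le Ce^{-c|n|}$. By (b),
$\|(1-\theta)R_\pm\chi_n\|\le C\eta^{-4}\jp n^{-2}$. Now use
\[
(R_e-R_\pm)\chi_n=-R_eV_\pm\theta R_\pm\chi_n-R_eV_\pm(1-\theta)R_\pm\chi_n.
\qedhere
\]
\end{proof}

\subsection{The Helffer--Sj\"ostrand formula}

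We quote the following from \cite[Chapter 8]{DS}. Every
$g\in C_c^\infty(\mathbb{R})$ has an extension $\tilde g\in C_c^\infty(\mathbb{C})$,
supported in $\{|\im z|\le1\}$, with $\partial\tilde g/\partial\bar z=O(\eta^N)$
for all $N$. For any such \emph{almost-analytic} extension and any self-adjoint
$A$,
\begin{equation}\label{eq:HS}
g(A)=\frac1\pi\int_{\mathbb{C}}\frac{\partial\tilde g}{\partial\bar z}\,
(A-z)^{-1}\,d^2z .
\end{equation}
We abbreviate
$\cI[F]=\frac1{2\pi}\int_{\mathbb{C}}\frac{\partial\tilde\rho}{\partial\bar z}
F(z)\,dm(z)$. Any power of $\eta^{-1}$ is integrable against
$|\partial\tilde\rho/\partial\bar z|$. Thus $\cI$ commutes with traces, sums and
limits whenever these are dominated by such a power. For real $s$, \eqref{eq:HS}
gives $\cI[(s-z)^{-1}]=-i\rho(s)$. Taking difference quotients and derivatives, we
get
\begin{equation}\label{eq:HS2}
\cI\big[(s-z)^{-1}(t-z)^{-1}\big]=i\,\frac{\rho(s)-\rho(t)}{s-t},
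\qquad \cI[R^2]=i\rho'(\cH),
\end{equation}
where the quotient means $\rho'(s)$ if $s=t$.

\section{The correlation matrix}

For a bounded function $f$ of $x_1$, define
\[
\tau_*(m,f):=\frac1{2\pi}\Tr\big(\chi_m\Sigma_*^{\Lambda_2,fS}\big),
\qquad M_*(m,n):=\tau_*(m,\chi_n).
\]
The next lemma contains all the operator algebra that we need.

\begin{lemma}\label{lem:key}
The operator $\chi_m\Sigma^{\Lambda_2,fS}$ is trace-class, and
\begin{equation}\label{eq:key}
\tau(m,f)=\cI\Big[\Tr\big(\chi_mR\,\{J,fS\}\,R\chi_m\big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=fS$. Since $R[\cH,Q]R=QR-RQ$, the bracket in \eqref{eq:Sigma} equals
\begin{equation}\label{eq:alg}
RJ(QR-RQ)-(QR-RQ)JR=R\{J,Q\}R-\{RJR,Q\}.
\end{equation}
The operator $Q$ acts site by site, so it commutes with every $\chi_l$. By
Lemma \ref{lem:est}(a,b),
\[
\tn{\chi_mRJ}+\tn{\chi_mRQJ}\le
(1+\|Q\|)\sum_l\|\chi_mR\chi_l\|\,\tn{\chi_lJ}\le C\eta^{-4}.
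\]
Hence each of the four products in \eqref{eq:alg}, multiplied on the left by
$\chi_m$, has trace norm $O(\eta^{-5})$. This proves the first claim and lets us
take the trace inside the integral. The diagonal blocks of
$RJR=\Lambda_2R-R\Lambda_2$ vanish, and therefore so do those of $\{RJR,Q\}$. Thus
only the term $R\{J,Q\}R$ contributes to the trace.
\end{proof}

\begin{proposition}\label{prop:M}
The matrices $M_*$ have the following properties.
\begin{itemize}
\item[(a)] \emph{Decay.} $|M(m,n)|\le C\jp{m-n}^{-3}$.
\item[(b)] \emph{Rows.} If $f=\sum_nf_n\chi_n$ with bounded scalars $f_n$, then
$\tau(m,f)=\sum_nM(m,n)f_n$.
\item[(c)] \emph{Columns.} If $f$ is bounded and vanishes outside finitely many
strips, then
\[
\sum_m\tau(m,f)=i\Tr\big(\{J,fS\}\rho'(\cH)\big).
\]
For $\cH=\cH_\pm$ this sum is zero.
\item[(d)] \emph{Limits.} For fixed $d$, $M_e(m,m+d)-M_\pm(m,m+d)\to0$ as
$m\to\pm\infty$.
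\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:est}(a,b),
\begin{align*}
\tn{\chi_mR\{J,\chi_nS\}R\chi_m}
&\le\|R\|\,\tn{J\chi_n}\|\chi_nR\chi_m\|
+\|\chi_mR\chi_n\|\,\tn{\chi_nJ}\|R\|\\
&\le C\eta^{-5}\jp{m-n}^{-3}.
\end{align*}
This gives (a). It also allows us to expand $f=\sum_nf_n\chi_n$ in \eqref{eq:key}
term by term, which gives (b).

In (c), the operator $A=\{J,fS\}$ is trace-class. So
$\sum_m\Tr(\chi_mRAR\chi_m)=\Tr(AR^2)$, and the sum of the absolute values is at
most $\eta^{-2}\tn A$. Apply $\cI$ and use \eqref{eq:HS2}. For the last claim,
recall that $\rho'(\cH_\pm)=0$.

For (d), fix $z$ and consider the three factors $\chi_mR$, $\{J,\chi_{m+d}S\}$ and
$R\chi_m$ in \eqref{eq:key}. The outer ones have norm at most $\eta^{-1}$, and the
middle one has trace norm at most $C$. By Lemma \ref{lem:est}(a,c), replacing $e$
by $\pm$ changes each factor by $o(1)$ in the corresponding norm as
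$m\to\pm\infty$. Dominated convergence gives (d).
\end{proof}

\section{Bulk spin conductance: proof of Proposition \ref{prop:bulk}}

Let $a=ka_1^\pm$. Translation by $(a,0)$ shifts the strips by one and commutes with
$\Lambda_2$, $S$ and the original $\cH_\pm$. Hence
\[
M_\pm(m,n)=\mu_\pm(n-m),\qquad |\mu_\pm(d)|\le C\jp d^{-3},
\]
for a sequence $\mu_\pm$. We prove the proposition together with the formula
\begin{equation}\label{eq:moment}
\sigma_\pm^{\Lambda_2}=\sum_{d\in\mathbb{Z}}d\,\mu_\pm(d).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:bulk}]
\step1 Proposition \ref{prop:M}(c) with $f=\chi_0$ gives $\sum_d\mu_\pm(d)=0$.
(Read along a row, this says that the bulk torque $\tau_\pm(m,1)$ vanishes.) Take
$\Lambda_1=\one_{\{x_1\ge0\}}$. The number of $m\in[-N,N-1]$ with $m+d\ge0$ is
$N+d_N$, where $d_N=\max(-N,\min(d,N))$. By Proposition \ref{prop:M}(b) and
dominated convergence,
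\[
\sum_{m=-N}^{N-1}\tau_\pm(m,\Lambda_1)=\sum_d(N+d_N)\,\mu_\pm(d)
=\sum_dd_N\,\mu_\pm(d)\longrightarrow\sum_dd\,\mu_\pm(d).
\]
Any other $\Lambda_1$ differs from this one on finitely many strips, so it gives
the same limit by Proposition \ref{prop:M}(c). The partial sums for a general $k$
are a subsequence of those for $k=1$, so the limit does not depend on $k$.

\step2 By \eqref{eq:key}, $\mu_\pm(d)=\Tr(\chi_0\,\cI[R_\pm AR_\pm])$ with
$A=\{J_\pm,\chi_dS\}$ trace-class. It suffices to show that $\cI[R_\pm AR_\pm]$ is
independent of $\rho$ and $\tilde\rho$. By linearity and continuity we may take $A$
of rank one. By the spectral theorem, each matrix element of $R_\pm AR_\pm$ is then
the integral of $(s-z)^{-1}(t-z)^{-1}$ against a finite complex measure on
$K\times K$. By \eqref{eq:HS2}, its image under $\cI$ depends only on the values of
$\rho$ and $\rho'$ on $K$, and these are fixed by \eqref{eq:rho}.
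\end{proof}

\section{Bulk-interface correspondence: proof of Theorem \ref{thm}}

Take $a=a_1^{com}$, so that \eqref{eq:moment} holds for both bulks. Consider the
sum of $2N$ rows of $M_e$ and the sum of the corresponding $2N$ columns:
\[
X_N=\sum_{m=-N}^{N-1}\sum_{n\in\mathbb{Z}}M_e(m,n),\qquad
Y_N=\sum_{n=-N}^{N-1}\sum_{m\in\mathbb{Z}}M_e(m,n).
\]
Both converge absolutely by Proposition \ref{prop:M}(a). By
Proposition \ref{prop:M}(b) with $f=1$, the spin-torque conductance is
$\lim_NX_N$, if this limit exists.

\begin{proof}[Proof of Theorem \ref{thm}]
\step1 We show that the columns give the drift. Let $G=\rho'(\cH_e)$. Since
$G=\rho'(\cH_e)-\rho'(\cH_\pm)$, formula \eqref{eq:HS} with $g=\rho'$ and
Lemma \ref{lem:est}(c) yield $\|\chi_nG\|\le C\jp n^{-2}$ for all $n$. As
$\tn{J_e\chi_n}\le C$, the series
\[
J_eSG=\sum_nJ_e\chi_nSG,\qquad J_eG=\sum_nJ_e\chi_nG
\]
converge in trace norm. In particular $\{J_e,S\}G$ is trace-class. By
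Proposition \ref{prop:M}(c),
\[
Y_N=i\sum_{n=-N}^{N-1}\Big(\Tr(J_e\chi_nSG)+\Tr(\chi_nSJ_eG)\Big)
\longrightarrow i\Tr\big(\{J_e,S\}G\big)=-\sigma_e^{drift,\Lambda_2,\rho}.
\]

\step2 We compare rows with columns. Put $u_d(m)=M_e(m,m+d)$ and sum along the
diagonals:
\[
X_N-Y_N=\sum_{d\in\mathbb{Z}}
\Bigg(\sum_{m=-N}^{N-1}u_d(m)-\sum_{m=-N-d}^{N-1-d}u_d(m)\Bigg).
\]
The bracket telescopes. It is zero for $d=0$, and it equals
\begin{align*}
&\sum_{j=1}^{d}\big(u_d(N-j)-u_d(-N-j)\big)&&\text{if }d>0,\\
-&\sum_{j=0}^{|d|-1}\big(u_d(N+j)-u_d(-N+j)\big)&&\text{if }d<0.
\end{align*}
By Proposition \ref{prop:M}(a) it is bounded by $C\jp d^{-2}$, uniformly in $N$. By
Proposition \ref{prop:M}(d) it tends to $d\,(\mu_+(d)-\mu_-(d))$ as $N\to\infty$.
Dominated convergence and \eqref{eq:moment} give
\[
X_N-Y_N\longrightarrow\sigma_+^{\Lambda_2}-\sigma_-^{\Lambda_2}.
\]
Together with Step 1, this shows that $X_N$ converges to
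$\sigma_+^{\Lambda_2}-\sigma_-^{\Lambda_2}-\sigma_e^{drift,\Lambda_2,\rho}$. Hence
the spin-torque conductance exists and \eqref{eq:bic} holds.
\end{proof}

\end{document}
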